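\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Max}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\norma}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
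\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The Maxwell system in horns]{Essential spectrum of the Maxwell system in horns with convex or annular sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\cM=\curl\curl$ on divergence-free fields with perfectly conducting boundary conditions. We prove that $\cM\geq C^{-1}D^{-2}$, with an absolute constant $C$, in every open set of $\R^3$ whose horizontal sections are convex and have diameter at most $D$. Hence $\sigma_e(\cM)=\emptyset$ in every locally Lipschitz horn with convex sections of vanishing diameter, without assumptions of symmetry, monotonicity or curvature. This fails for star-shaped sections. For perforated horns of revolution with decreasing inner radius, we show that $\sigma_e(\cM)$ is the essential spectrum of a transmission-line operator built from the electrostatic charge on the inner wall, with no restriction on the slopes at infinity. The Schr\"odinger operator $H_V$ of Ferraresso and Marletta gives the correct answer under one of their four decay conditions alone, but not in general: there is a horn with $V=0$ and $\sigma_e(\cM)=\{0\}$.
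\end{abstract}

\maketitle

\section{Introduction}

A domain that becomes thin at infinity has discrete Dirichlet spectrum, whatever its shape. The Maxwell operator has no domain monotonicity, and thinness is not enough: a hole in the cross-section carries waves of arbitrarily low frequency, and two nearby portions of the wall can act as a large capacitor. This paper shows that convexity of the cross-sections alone excludes such low frequencies, and determines their effect in horns of revolution with a hole.

For an open set $\Omega\subset\R^3$, let $X_N(\Omega)=H_0(\curl,\Omega)\cap H(\Div,\Omega)$ and let $X_{N0}(\Omega)$ be its subspace of divergence-free fields. The Maxwell operator $\cM$ is the selfadjoint operator, in the space of divergence-free $L^2$ fields, associated with the form $\norma{\curl E}^2$ on $X_{N0}(\Omega)$. We write $\sigma_e$ for the essential spectrum, $x=(\bar x,z)\in\R^2\times\R$, $r=|\bar x|$, and
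\[
S_z=\{\bar x\in\R^2:(\bar x,z)\in\Omega\},\qquad \Omega^Z=\Omega\cap\{z>Z\}.
\]

Ferraresso and Marletta \cite[Thm.~1.1]{FM} proved that $\sigma_e(\cM)=\emptyset$ in the circular horn $\{r<\rho(z),\ z>1\}$ if $\rho\in C^{1,1}$ decreases to zero and
$\operatorname{ess\,liminf}_{z\to\infty}(\rho'^2-\rho\rho'')>-1$. The last condition makes the boundary eventually mean-convex. Our first result is a Maxwell--Poincar\'e inequality in which nothing is assumed about the dependence of the sections on $z$.

\begin{theorem}\label{thm:MP}
There is an absolute constant $C$ with the following property. If $\Omega\subset\R^3$ is open and each nonempty section $S_z$ is convex with $\diam S_z\leq D$, then
\begin{equation}\label{eq:MP}
\norma{w}^2\leq CD^2\big(\norma{\curl w}^2+\norma{\Div w}^2\big),\qquad w\in X_N(\Omega).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:horn}
Let $\Omega$ be a locally Lipschitz open set such that $\Omega\cap\{z<Z\}$ is bounded for every $Z$. Assume that $S_z$ is convex for all large $z$ and that $\diam S_z\to0$ as $z\to+\infty$. Then $X_N(\Omega)$ is compactly embedded in $L^2(\Omega)^3$, and $\sigma_e(\cM)=\emptyset$.
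\end{theorem}

The sections may move, rotate, flatten and oscillate arbitrarily fast. In the circular case, every positive locally Lipschitz $\rho$ tending to zero is allowed. Fields in $X_N(\Omega)$ need not belong to $H^1$, so the Gaffney inequality is unavailable. Instead, we construct scalar potentials by integrating along horizontal rays, and we compare them using Helly's theorem and maximal functions.

It is suggested in \cite[Section 6]{FM} that simply connected sections of vanishing area might suffice for compactness. This is not so. In Theorem \ref{thm:horn} one can replace neither `convex' by `star-shaped' nor the diameter by the area; see Example \ref{ex:sharp}.

We then turn to the perforated horn
\begin{equation}\label{eq:perf}
\Omega_{\delta\rho}=\{(\bar x,z):\delta(z)<r<\rho(z),\ z>1\},
\end{equation}
where, throughout, $\delta,\rho$ are locally Lipschitz on $[1,\infty)$, $0<\delta<\rho$, and $\rho(z)\to0$ as $z\to+\infty$. Set
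\[
M(z)=\log\frac{\rho(z)}{\delta(z)},\qquad q(r,z)=\frac{\log(\rho(z)/r)}{M(z)}.
\]
Given a positive continuous function $c$ on $[1,\infty)$, let
\[
\cT_c=-\frac1{c}\frac{d}{dz}\frac1{M}\frac{d}{dz}
\]
be the operator in $L^2((1,\infty),c\,dz)$ associated with the closure of the form $\int|v'|^2M^{-1}dz$, $v\in C_c^\infty(1,\infty)$. It describes a transmission line with inductance $M/2\pi$ and capacitance $2\pi c$ per unit length.

\begin{theorem}\label{thm:line}
Let $\Omega=\Omega_{\delta\rho}$, with $\delta\in C^{1,1}_{\rm loc}$ nonincreasing. Let $\Phi$ be the bounded solution of $\Delta\Phi=0$ in $\Omega$, $\Phi=q$ on $\partial\Omega$, and define
\begin{equation}\label{eq:c}
c(z)=\delta(z)\sqrt{1+\delta'(z)^2}\;|\nabla\Phi|\Big|_{r=\delta(z)}\quad(z\geq2),\qquad c=c(2)\ \text{ on }[1,2].
\end{equation}
Then $\sigma_e(\cM)=\sigma_e(\cT_c)$. In particular, $\sigma_e(\cM)=\emptyset$ if and only if
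\begin{equation}\label{eq:KK}
\lim_{z\to\infty}\int_1^zM\int_z^\infty c=0\qquad\text{or}\qquad\lim_{z\to\infty}\int_z^\infty M\int_1^zc=0 .
\end{equation}
\end{theorem}

This covers the whole class of perforated horns with decreasing $C^{1,1}$ radii introduced in \cite{FM}. The monotonicity of $\delta$ cannot be dropped; see Example \ref{ex:slots}. The proof has two parts. Modulo a compact operator, a divergence-free field is determined by the voltage $v(z)$ between the two walls. Its squared norm is then a nonlocal quadratic form in $v$, and a screening estimate shows that this form is close to $2\pi\int c|v|^2$.

For slowly varying walls, $c$ may be replaced by $1/M$. Following \cite{FM}, put $p=M'/(2M)$ and let $H_V$ be the operator in $L^2(1,\infty)$ associated with the closure of $\int|f'+pf|^2dz$, $f\in C_c^\infty(1,\infty)$. Formally, $H_V=-d^2/dz^2+V$ with $V=p^2-p'$. Also put
\[
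\eta(z)^2=\rho^2\int_0^1\Big(s\frac{\delta'}{\delta}+(1-s)\frac{\rho'}{\rho}\Big)^2\e^{-2sM}\,ds .
\]

\begin{theorem}\label{thm:HV}
Let $\Omega=\Omega_{\delta\rho}$, with radii that need not be monotone. If $\operatorname{ess\,sup}_{z>Z}\eta(z)\to0$ as $Z\to+\infty$, then $\sigma_e(\cM)=\sigma_e(H_V)$.
\end{theorem}

For decreasing $C^{1,1}$ radii, \cite[Thm.~1.2]{FM} gives the inclusion $\sigma_e(\cM)\supseteq\sigma_e(H_V)$ under this hypothesis. Equality is stated in \cite[Thm.~1.4]{FM} under three further decay conditions, one of which involves second derivatives of the radii. Without the hypothesis on $\eta$ even the inclusion fails: Example \ref{ex:stairs} has smooth decreasing radii, $\sigma_e(H_V)=[0,+\infty)$ and $\sigma_e(\cM)=\{0\}$.

We do not determine the best constant in \eqref{eq:MP}, and our results on perforated horns rely on axial symmetry.

Section \ref{sec:survey} reviews earlier work, and Section \ref{sec:prelim} collects notation and tools. Theorems \ref{thm:MP} and \ref{thm:horn} are proved in Section \ref{sec:convex}. Section \ref{sec:perf} reduces the perforated horn to one dimension and proves Theorem \ref{thm:HV}. Section \ref{sec:line} proves Theorem \ref{thm:line} and gives the two counterexamples. Three elementary lemmata are proved in the Appendix.

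\section{A survey on Maxwell--Poincar\'e inequalities and one-dimensional models}\label{sec:survey}

\subsection{The filled case}
In a bounded convex domain the first Maxwell eigenvalue is at least the first positive Neumann eigenvalue \cite{Pauly}. By Savo's estimates for the Hodge Laplacian \cite{Savo}, it is comparable to the inverse square of the middle semiaxis of the John ellipsoid; see also \cite{HMPS} for a direct proof of the lower bound. These results give \eqref{eq:MP} when $\Omega$ itself is bounded and convex.

Pauly and Waurick \cite{PW} obtain a spectral gap in bi-Lipschitz images of cuboids that are bounded in two directions, with a constant depending on the map. Bent and twisted waveguides with fixed cross-section are treated in \cite{BCOZ}. The closest result to Theorem \ref{thm:MP} is \cite[Thm.~5.4]{FM}, which derives \eqref{eq:MP} from the Reilly identity in the tail of a mean-convex circular horn.

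\subsection{The perforated case}
The reduction of a horn to a one-dimensional operator goes back, for the Neumann Laplacian, to Evans and Harris \cite{EH} and Davies and Simon \cite{DS}. The transmission-line model of a coaxial cable is classical. Imperiale and Joly \cite{IJ} derive it by asymptotic analysis for thin cables of variable cross-section. In Theorem \ref{thm:line} the walls need not vary slowly, and the capacitance comes from a three-dimensional problem.

The lifting $v\mapsto v\nabla q$ followed by the solenoidal projection, and the role of $\eta$ in estimating it, are taken from \cite[Section 6]{FM}. Our treatment of the non-axisymmetric modes is Cartan's formula for the rotation field. The underlying principle, that low eigenforms are invariant under a circle action with short orbits, is familiar from collapsing manifolds \cite{CC,Jammes}. Table \ref{tab} summarises the comparison with \cite{FM}.

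\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Horn & $\sigma_e(\cM)$ in \cite{FM} & $\sigma_e(\cM)$ here\\
\midrule
Circular sections & $\emptyset$, if mean-convex & $\emptyset$\\
Convex sections & not treated & $\emptyset$\\
Star-shaped sections & not treated & may contain $0$\\
Perforated, $\eta\to0$ & contains $\sigma_e(H_V)$ & $\sigma_e(H_V)$\\
Perforated, any decreasing radii & not determined & $\sigma_e(\cT_c)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Horns whose sections have diameter tending to zero.}\label{tab}
\end{table}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Function spaces and operators}
Unlabelled norms and inner products are those of $L^2$. The space $H_0(\curl,\Omega)$ is the closure of $C_c^\infty(\Omega)^3$ in the graph norm of $\curl$. All our open sets have sections of diameter at most some $D$, so $\norma{\phi}\leq D\norma{\nabla\phi}$ on $H^1_0(\Omega)$. Thus $\nabla H^1_0(\Omega)$ is closed in $L^2$. Let $P$ be the orthogonal projection onto its orthogonal complement, the divergence-free fields. Then $P$ maps $H_0(\curl,\Omega)$ onto $X_{N0}(\Omega)$, $\curl PE=\curl E$, and
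\begin{equation}\label{eq:P}
\norma{PE}=\min_{\phi\in H^1_0(\Omega)}\norma{E-\nabla\phi},\qquad \norma{w-Pw}\leq D\norma{\Div w}.
\end{equation}

If $\Omega$ is locally Lipschitz, the local compactness theorem \cite{Weber,Picard} states that
\begin{equation}\label{eq:LC}
w_k\rightharpoonup0\text{ in }X_N(\Omega)\quad\Longrightarrow\quad w_k\to0\text{ in $L^2$ on bounded subsets of }\Omega .
\end{equation}
We fix smooth cut-offs $\chi_Z=\chi_Z(z)$ with $0\leq\chi_Z\leq1$, $|\chi_Z'|\leq2$, $\supp\chi_Z\subset(Z,\infty)$, and $\chi_Z=1$ on $[Z+1,\infty)$.

\subsection{Spectral theory tools}
Let $A\geq0$ be selfadjoint, with form $\mathfrak t$ and form domain $\mathcal X$, normed by $(\mathfrak t[u]+\norma{u}^2)^{1/2}$. Then $\lambda\in\sigma_e(A)$ if and only if there is a \emph{singular sequence}, by which we mean
\[
u_k\rightharpoonup0\text{ in }\mathcal X,\qquad\norma{u_k}\to1,\qquad\sup_{\norma{w}_{\mathcal X}\leq1}|\mathfrak t(u_k,w)-\lambda(u_k,w)|\to0 .
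\]
Indeed, $\mathfrak t(u,w)-\lambda(u,w)=(u-(\lambda+1)(A+1)^{-1}u,w)_{\mathcal X}$, so this is Weyl's criterion for $(A+1)^{-1}$ acting in $\mathcal X$.

We also use the Kac--Krein criterion \cite{KK}: $\cT_c$ has discrete spectrum if and only if \eqref{eq:KK} holds. In their terminology, $\cT_c$ is the string with length coordinate $\int_1^zM$ and mass function $\int_1^zc$.

\subsection{Averages and auxiliary lemmata}
We write $\av{f}_A$ for the mean of $f$ over $A$. For $x=(\bar x,z)$ and $L>0$ let
\[
U(x,L)=\{\bar y\in\R^2:|\bar y-\bar x|<2L\},\qquad Q(x,L)=U(x,L)\times(z-2L,z+2L),
\]
and let $\Max f(x)=\sup_{L>0}\av{|f|}_{Q(x,L)}$. This and the other Hardy--Littlewood maximal operators below are bounded in $L^2$ \cite{Stein}. The one-sided maximal operator on $\R$ and Hardy's operator $f\mapsto s^{-1}\int_0^sf$ on $(0,\infty)$ have $L^2$ norm at most $2$ \cite{HLP}.

\begin{lemma}\label{lem:av}
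Let $f\in C^1(\R^3)$, $U=U(x,L)$ and $Q=Q(x,L)$. Let $U'\subset U$ have area at least $|U|/8$, and let $|t-z|\leq L$. Then, with an absolute constant $C$,
\begin{align}
\av{|f|}_Q&\leq\av{|f(\cdot,t)|}_{U'}+CL\av{|\nabla f|}_Q,\label{eq:av1}\\
|f(x)|&\leq\av{|f|}_Q+CL\,\Max(\nabla f)(x).\label{eq:av2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:Helly}
Let $(S_t)_{t\in I}$ be bounded open convex subsets of $\R^2$ with $\bigcap_t\overline{S_t}=\emptyset$. Then $\R^2$ is covered by three closed half-planes, each of which is disjoint from some $S_t$.
\end{lemma}

\begin{lemma}\label{lem:collar}
Let $(S_t)_{t\in I}$ be open convex subsets of $\R^2$ of diameter at most $D$, and let $0<L\leq2D$. The points $\bar x$ such that $\dist(\bar x,S_t)\leq2L$ for every $t$, and $\dist(\bar x,\R^2\setminus S_t)\leq L$ for some $t$, lie in a set of area at most $27\pi LD$.
\end{lemma}

\section{Horns with convex sections}\label{sec:convex}

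In Steps 1--3, $\Omega$ is a \emph{bounded} open set satisfying the hypothesis of Theorem \ref{thm:MP}. We fix a real field $E\in C_c^\infty(\Omega)^3$, extended by zero, and put $B=\curl E$ and $F=\R^3\setminus\Omega$. The letter $C$ denotes absolute constants. Our aim is to find $\phi\in H^1_0(\Omega)$ with $\norma{E-\nabla\phi}\leq CD\norma{B}$.

\subsection{Step 1: potentials along rays}
For a horizontal unit vector $e$ define
\[
\phi_e(x)=-\int_0^\infty E(x+se)\cdot e\,ds,\qquad G_e(x)=\int_\R|B(x+se)|\,ds .
\]
This is the potential of the Poincar\'e lemma, with base point at infinity. Since $\nabla(E\cdot e)=(e\cdot\nabla)E+e\times B$,
\begin{equation}\label{eq:ray}
|E-\nabla\phi_e|(x)\leq\int_0^\infty|B(x+se)|\,ds\leq G_e(x).
\end{equation}
Moreover, $\phi_e(x)=0$ if the ray $x+[0,\infty)e$ lies in $F$. In particular, for a closed half-plane $\Pi$ with inner normal $n$,
\begin{equation}\label{eq:half}
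\Pi\cap S_t=\emptyset,\quad e\cdot n\geq0\qquad\Longrightarrow\qquad\phi_e=0\ \text{ on }\Pi\times\{t\}.
\end{equation}
By the Cauchy--Schwarz inequality on lines parallel to $e$, for all $z$ and $t$,
\begin{equation}\label{eq:Ge}
\norma{G_e(\cdot,t)}_{L^2(S_z)}\leq D\,b(t),\qquad b(t):=\norma{B(\cdot,t)}_{L^2(\R^2)} .
\end{equation}

Write $\phi_\pm=\phi_{\pm\be_1}$, $G=G_{\be_1}$ and $u=\phi_--\phi_+$. Then $|\nabla u|\leq G$. Let $A_\pm$ be the closed set of points whose ray in the direction $\pm\be_1$ lies in $F$. Convexity of the sections gives $F=A_+\cup A_-$. Put
\[
d_\pm=\dist(\cdot,A_\pm),\qquad d=d_++d_- .
\]
The chord of $\Omega$ parallel to $\be_1$ through a given point ends in $A_-$ and $A_+$. Hence $0<d\leq D$ in $\Omega$.

Both $\phi_+$ and $\phi_-$ vanish where $d<\dist(\supp E,F)$. Therefore
\[
\phi=\frac{d_-\phi_++d_+\phi_-}{d}\qquad(\phi=0\text{ where }d=0)
\]
is Lipschitz on $\R^3$. It vanishes on $F$, so $\phi\in H^1_0(\Omega)$. As $|\nabla(d_+/d)|\leq1/d$,
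\begin{equation}\label{eq:glue}
|E-\nabla\phi|\leq G+\frac{|u|}{d}\qquad\text{a.e.\ in }\Omega .
\end{equation}
The first term is controlled by \eqref{eq:Ge}. The next two steps control the second.

\subsection{Step 2: vertical chords}
For $x=(\bar x,z)\in\Omega$, let $(z_-,z_+)$ be the component of $\{t:\bar x\in S_t\}$ containing $z$. Define the measurable function
\[
g(x)=\frac1{z_+-z_-}\Big|\int_{z_-}^{z_+}E_3(\bar x,t)\,dt\Big|,
\]
and set $g=0$ on $F$. Summing over chords gives
\begin{equation}\label{eq:chord}
\Big|\int_{t_1}^{t_2}E_3(\bar x,t)\,dt\Big|\leq\int_{t_1}^{t_2}g(\bar x,t)\,dt\qquad\text{if }(\bar x,t_1),(\bar x,t_2)\in F,\ t_1\leq t_2 .
\end{equation}

\begin{lemma}\label{lem:g}
$\norma{g}\leq CD\norma{B}$.
\end{lemma}

\begin{proof}
Let $B^*$ and $b^*$ be the uncentred maximal functions of $|B|$ and $b$ in the variable $z$. Both have $L^2$ norm at most $C\norma{B}$. It is therefore enough to show that, for each $z$ with $S_z\neq\emptyset$,
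\begin{equation}\label{eq:gslice}
\norma{g(\cdot,z)}_{L^2(S_z)}\leq CD\big(\norma{B^*(\cdot,z)}_{L^2(\R^2)}+b^*(z)\big).
\end{equation}
The set $\bigcap_{|t-z|\leq h}\overline{S_t}$ is nonempty for small $h$ and empty for large $h$. Choose $h>0$ such that it contains a point $\bar y$, while $\bigcap_{|t-z|\leq2h}\overline{S_t}=\emptyset$.

\emph{Short chords.} Suppose that $z_+-z_-\leq h$ and $\bar x\neq\bar y$. Let $e=e(\bar x)=(\bar x-\bar y)/|\bar x-\bar y|$. We have $\bar y\in\overline{S_{z_\pm}}$ and $\bar x\notin S_{z_\pm}$, so by convexity the ray $\bar x+[0,\infty)e$ misses $S_{z_\pm}$. Thus $\phi_e(\bar x,z_\pm)=0$. Integrate \eqref{eq:ray} along the chord. Since $\bar x\in S_t$ there, only $s\leq D$ contributes, and
\[
g(\bar x,z)\leq\int_0^DB^*(\bar x+se(\bar x),z)\,ds .
\]
For $s\geq0$ the map $\bar x\mapsto\bar x+se(\bar x)$ is injective, with Jacobian $1+s/|\bar x-\bar y|\geq1$. Hence the right-hand side has $L^2(\R^2)$ norm at most $D\norma{B^*(\cdot,z)}_{L^2(\R^2)}$.

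\emph{Long chords.} Suppose that $z_+-z_->h$. By Lemma \ref{lem:Helly}, the plane is covered by closed half-planes $\Pi_1,\Pi_2,\Pi_3$ with $\Pi_i\cap S_{t_i}=\emptyset$ and $|t_i-z|\leq2h$. Let $e_i$ be a unit vector parallel to $\partial\Pi_i$. These choices do not depend on $\bar x$.

Take $i$ with $\bar x\in\Pi_i$. By \eqref{eq:half}, both $\phi_{e_i}$ and $\phi_{-e_i}$ vanish at $(\bar x,t_i)$. By convexity, at least one of them vanishes at $(\bar x,z_+)$, and at least one vanishes at $(\bar x,z_-)$. So \eqref{eq:ray} gives
\[
\Big|\int_{t_i}^{z_\pm}E_3(\bar x,t)\,dt\Big|\leq\int_{z_-}^{z_+}G_{e_i}(\bar x,t)\,dt+\int_{z-2h}^{z+2h}G_{e_i}(\bar x,t)\,dt .
\]
It follows that
\[
g(\bar x,z)\leq2\sum_{i=1}^3\Big(\int_{-D}^DB^*(\bar x+se_i,z)\,ds+\frac1h\int_{z-2h}^{z+2h}G_{e_i}(\bar x,t)\,dt\Big).
\]
By Minkowski's inequality and \eqref{eq:Ge}, the two terms in brackets have $L^2(S_z)$ norms at most $2D\norma{B^*(\cdot,z)}_{L^2(\R^2)}$ and $4Db^*(z)$. This proves \eqref{eq:gslice}.
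\end{proof}

\subsection{Step 3: a Hardy inequality}

\begin{prop}\label{prop:Hardy}
$\norma{u/d}_{L^2(\Omega)}\leq CD\norma{B}$.
\end{prop}

\begin{proof}
Fix $x=(\bar x,z)\in\Omega$. Let $L\in2^\Z$ satisfy $L/2<d(x)\leq L$, so that $L<2D$. Write $U=U(x,L)$ and $Q=Q(x,L)$.

Choose points $(\bar p_\pm,t_\pm)\in A_\pm$ within distance $L$ of $x$. The ray $\bar p_\pm\pm[0,\infty)\be_1$ misses the open convex set $S_{t_\pm}$. It is therefore contained in a closed half-plane $\Pi_\pm$ disjoint from $S_{t_\pm}$. The inner normal $n_\pm$ of $\Pi_\pm$ satisfies $\pm\be_1\cdot n_\pm\geq0$, so $\phi_\pm=0$ on $\Pi_\pm\times\{t_\pm\}$. The set $U_\pm=U\cap\Pi_\pm$ contains a half-disk of radius $L$, and hence $|U_\pm|\geq|U|/8$.

\emph{Case 1: $U\cap S_t=\emptyset$ for some $t$ with $|t-z|\leq L$.} Then $U$ lies in a closed half-plane disjoint from $S_t$. By \eqref{eq:half}, one of $\phi_\pm$ vanishes on $U\times\{t\}$. By symmetry we may assume that it is $\phi_-$. For $\bar y\in U_+$, \eqref{eq:ray} and \eqref{eq:chord} give
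\[
|u(\bar y,t_+)|=|\phi_-(\bar y,t_+)-\phi_-(\bar y,t)|\leq\int_{z-L}^{z+L}(g+G)(\bar y,s)\,ds .
\]
Averaging over $U_+$ and using Lemma \ref{lem:av}, we obtain, with an absolute constant $C_1$,
\begin{equation}\label{eq:case1}
\frac{|u(x)|}{d(x)}\leq C_1\big(\Max g(x)+\Max G(x)\big).
\end{equation}

\emph{Case 2: $U$ meets $S_t$ whenever $|t-z|\leq L$.} Any two closed half-circles intersect, so there is a unit vector $e$ with $e\cdot n_+\geq0$ and $e\cdot n_-\geq0$. The function $\phi_e-\phi_\pm$ vanishes on $U_\pm\times\{t_\pm\}$, and its gradient is bounded by $G_e+G$. Applying \eqref{eq:av1} to these two functions, whose difference is $u$, we find
\[
\av{|u|}_Q\leq CL\av{G+G_e}_Q .
\]
The direction $e$ depends on $x$, so we need a bound that is uniform in $e$. Let $\beta_t(s)$ be the integral over $(0,s)$ of the decreasing rearrangement of $|B(\cdot,t)|$. The strip $U+\R e$ meets $S_t$ in a set of area at most $4LD$. Hence $\int_UG_e(\cdot,t)\leq4L\beta_t(4LD)$, and \eqref{eq:av2} yields
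\begin{equation}\label{eq:case2}
\frac{|u(x)|}{d(x)}\leq C\big(\Max G(x)+Y_L(z)\big),\qquad Y_L(z)=\frac1{L^2}\int_{z-2L}^{z+2L}\beta_t(4LD)\,dt .
\end{equation}

\emph{Summation.} Let $W_L$ be the set of $x\in\Omega$ with $L/2<d(x)\leq L$ at which \eqref{eq:case1} fails. Such points belong to Case 2. They also satisfy $\dist(\bar x,\R^2\setminus S_{t_+})\leq L$. By Lemma \ref{lem:collar} with $I=[z-L,z+L]$, each horizontal section of $W_L$ has area at most $27\pi LD$. Young's convolution inequality then gives
\[
\sum_{L\in2^\Z}\int_{W_L}Y_L^2\,dx\leq CD^2\int_\R\sum_{L\in2^\Z}\frac{\beta_t(4LD)^2}{4LD}\,dt .
\]
Since $\beta_t$ is nondecreasing, Hardy's inequality shows that
\[
\sum_{L\in2^\Z}\frac{\beta_t(4LD)^2}{4LD}\leq2\int_0^\infty\frac{\beta_t(s)^2}{s^2}\,ds\leq8\,b(t)^2 .
\]
Thus the terms $Y_L$ contribute at most $CD^2\norma{B}^2$ to $\int_\Omega u^2/d^2$.

Next, $\norma{\Max g}\leq CD\norma{B}$ by Lemma \ref{lem:g}. Finally, $G$ depends only on $(x_2,z)$, and $\iint G^2\,dx_2\,dz\leq D\norma{B}^2$. The function $\Max G$ is bounded by a constant times the planar maximal function of $G$. Lines parallel to $\be_1$ meet $\Omega$ in length at most $D$, so $\norma{\Max G}_{L^2(\Omega)}\leq CD\norma{B}$. The claim now follows from \eqref{eq:case1} and \eqref{eq:case2}.
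\end{proof}

\subsection{Step 4: compactness of the resolvent}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
Let $E\in C_c^\infty(\Omega)^3$ be real. Apply Steps 1--3 in the intersection of $\Omega$ with an open ball containing $\supp E$; its sections are again convex. By \eqref{eq:glue}, \eqref{eq:Ge}, Proposition \ref{prop:Hardy} and \eqref{eq:P},
\[
\norma{PE}\leq CD\norma{\curl E}.
\]
This extends to complex fields, and by density to $H_0(\curl,\Omega)$. Combining it with the inequality in \eqref{eq:P} gives \eqref{eq:MP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
Let $w_k\rightharpoonup0$ in $X_N(\Omega)$, with $\norma{w_k}_{X_N}\leq1$. For large $Z$, Theorem \ref{thm:MP} applies to $\chi_Zw_k\in X_N(\Omega^Z)$ and gives $\norma{\chi_Zw_k}\leq C\sup_{z>Z}\diam S_z$. By \eqref{eq:LC}, $\norma{(1-\chi_Z)w_k}\to0$. Letting $k\to\infty$ and then $Z\to\infty$, we get $\norma{w_k}\to0$. So the embedding is compact, and $\cM$ has compact resolvent.
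\end{proof}

\begin{example}\label{ex:sharp}
Suppose that $S_z=\Sigma_k$ for $k^2\leq z\leq k^2+k$, where $\Sigma_k$ is a smooth planar domain. Let $\psi_k$ be an eigenfunction for its first positive Neumann eigenvalue $\mu_2(\Sigma_k)$. The fields
\[
E_k=\sin\big(\pi(z-k^2)/k\big)\,\nabla\psi_k\times\be_3\qquad(k^2<z<k^2+k),
\]
extended by zero, belong to $X_{N0}(\Omega)$ and have disjoint supports. Their Rayleigh quotients are $\mu_2(\Sigma_k)+\pi^2/k^2$. Hence $\inf\sigma_e(\cM)\leq\liminf_k\mu_2(\Sigma_k)$.

(i) Let $\eps_k=k^{-1}\e^{-k^3}$. Take $\Sigma_k=\{r<f_k(\theta)\}$, symmetric under $x_1\mapsto-x_1$, where $f_k$ is smooth, $\eps_k\leq f_k\leq1/k$, $f_k=\eps_k$ for $|\cos\theta|\leq1/2$, and $f_k=1/k$ for $|\cos\theta|\geq3/4$. The function $\operatorname{sgn}(x_1)\log^+(r/\eps_k)$ has mean zero, Dirichlet integral at most $2\pi k^3$, and squared norm at least $k^4/C$. So $\mu_2(\Sigma_k)\to0$. Joining consecutive $f_k$ by smoothly varying convex combinations, we obtain a horn with star-shaped sections, $\diam S_z\to0$, and $0\in\sigma_e(\cM)$.

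(ii) Let $S_z$ be the ellipse with semiaxes $1$ and $a(z)$, where $a$ is smooth, nonincreasing, and equal to $1/k$ on $[k^2,k^2+k]$. The test function $x_1$ gives $\mu_2(\Sigma_k)\leq4$. The sections are convex and their area tends to zero, but $\sigma_e(\cM)\neq\emptyset$.
\end{example}

\section{The perforated horn}\label{sec:perf}

From now on $\Omega=\Omega_{\delta\rho}$, and $(\be_r,\be_\theta,\be_z)$ is the cylindrical frame. Note that $q=1$ on the inner wall and $q=0$ on the outer wall. We repeatedly use
\begin{equation}\label{eq:log}
\int_0^R r\log(R/r)\,dr=R^2/4 .
\end{equation}

\subsection{Lifting and voltage}
Let $\cD$ be the space of Lipschitz functions $v$ on $[1,\infty)$ with bounded support and $v(1)=0$. For $v\in\cD$ the field $v\nabla q$ has zero tangential trace, and its curl is $-v'(Mr)^{-1}\be_\theta$. Define
\[
Jv=P(v\nabla q)\in X_{N0}(\Omega),\qquad\fn[v]=\norma{Jv}^2,\qquad\fa[v]=\norma{\curl Jv}^2=2\pi\int_1^\infty\frac{|v'|^2}{M}\,dz .
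\]
The radial part $-v(Mr)^{-1}\be_r$ of $v\nabla q$ is divergence-free and orthogonal to the axial part. Moreover $M\partial_zq=q\delta'/\delta+(1-q)\rho'/\rho$, and the substitution $r=\rho\e^{-sM}$ gives $\int_\delta^\rho|\partial_zq|^2r\,dr=\eta^2/M$. Hence, as in \cite{FM},
\begin{equation}\label{eq:nbounds}
2\pi\int_1^\infty\frac{|v|^2}{M}\,dz\leq\fn[v]\leq\norma{v\nabla q}^2=2\pi\int_1^\infty(1+\eta^2)\frac{|v|^2}{M}\,dz .
\end{equation}

In the opposite direction, the \emph{voltage} of a field $E\in C_c^\infty(\Omega)^3$ is
\[
(\Theta E)(z)=-\frac1{2\pi}\int_0^{2\pi}\int_{\delta(z)}^{\rho(z)}E_r\,dr\,d\theta .
\]
It belongs to $C_c^\infty(1,\infty)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:voltL2}
2\pi\int_1^\infty\frac{|\Theta E|^2}{M}\,dz\leq\norma{E}^2 .
\end{equation}
The following estimate involves no derivative of the radii.

\begin{lemma}\label{lem:volt}
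For $E\in C_c^\infty(\Omega)^3$ and $v\in\cD$,
\begin{align}
(\curl E,\curl Jv)&=\fa(\Theta E,v),\label{eq:intertw}\\
\norma{PE-J\Theta E}&\leq\norma{\rho\curl E}.\label{eq:defect}
\end{align}
\end{lemma}

\begin{proof}
Put $B=\curl E$ and $w=\Theta E$. Recall that
\[
rB_r=\partial_\theta E_z-\partial_z(rE_\theta),\qquad B_\theta=\partial_zE_r-\partial_rE_z,\qquad rB_z=\partial_r(rE_\theta)-\partial_\theta E_r .
\]
The second formula gives $2\pi w'=-\iint B_\theta\,dr\,d\theta$, which is \eqref{eq:intertw}.

Expand the cylindrical components of $E$ and $B$ in Fourier series in $\theta$. Denote by $E^m$ and $B^m=\curl E^m$ the terms of order $m$. For $m\neq0$ the first and third formulae give
\begin{equation}\label{eq:Cartan}
E^m-\nabla\Big(\frac{rE^m_\theta}{\I m}\Big)=\frac r{\I m}\big(B^m_r\be_z-B^m_z\be_r\big).
\end{equation}
The right-hand side has norm at most $\norma{\rho B^m}$.

For $m=0$, we have $E^0_\theta=r^{-1}\int_\delta^rB^0_z\,s\,ds$. Thus $|E^0_\theta|^2\leq\frac12\int_\delta^\rho|B_z^0|^2s\,ds$, and $\norma{E^0_\theta}\leq\frac12\norma{\rho B^0_z}$. The function $\phi_0=-\int_r^\rho E^0_r\,ds-wq$ is Lipschitz, has bounded support, and vanishes on $\partial\Omega$. Differentiating it, and using $q=\int_r^\rho(Ms)^{-1}ds$, we find
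\begin{equation}\label{eq:zero}
E^0-w\nabla q-\nabla\phi_0=E^0_\theta\be_\theta+\be_z\int_r^\rho\widetilde B(s,z)\,ds,\qquad\widetilde B=B^0_\theta+\frac{w'}{Mr}.
\end{equation}
For fixed $z$, $\widetilde B$ is the component of $B^0_\theta$ orthogonal to $1/r$ in $L^2((\delta,\rho),r\,dr)$. Hence
\[
\Big|\int_r^\rho\widetilde B\,ds\Big|^2\leq\log\frac\rho r\int_\delta^\rho|B^0_\theta|^2s\,ds .
\]
By \eqref{eq:log}, the first right-hand side in \eqref{eq:zero} has norm at most $\frac12\norma{\rho B^0}$. Distinct Fourier modes are orthogonal. Adding \eqref{eq:Cartan} and \eqref{eq:zero}, we see that $E-w\nabla q$ is within distance $\norma{\rho B}$ of $\nabla H^1_0(\Omega)$. This is \eqref{eq:defect}.
\end{proof}

\subsection{Reduction to one dimension}
Let $c$ be any positive continuous function on $[1,\infty)$, and put $\fm[v]=2\pi\int c|v|^2dz$. Let $\cV$ be the form domain of $\cT_c$, with norm $(\fa+\fm)^{1/2}$. It contains $\cD$ as a dense subspace.

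\begin{definition}
The weight $c$ is \emph{admissible} if for every $\eps>0$ there is $Z$ such that
\begin{equation}\label{eq:adm}
|\fn[v]-\fm[v]|\leq\eps\big(\fa[v]+\fm[v]\big),\qquad v\in C_c^\infty(Z,\infty).
\end{equation}
\end{definition}

\begin{prop}\label{prop:red}
If $c$ is admissible, then $\fa+\fn$ defines an equivalent norm on $\cV$, the form $\fn-\fm$ is compact on $\cV$, and $\sigma_e(\cM)=\sigma_e(\cT_c)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $v\in C_c^\infty(1,\infty)$. Since $v(1)=0$, we have $\sup_{[1,Z+1]}|v|^2\leq C_Z\fa[v]$. The function $\eta$ is locally bounded, so \eqref{eq:nbounds} gives
\[
\fa[\chi_Zv]+(\fn+\fm)[(1-\chi_Z)v]\leq C_Z\fa[v].
\]
Applying \eqref{eq:adm} with $\eps=1/2$ to $\chi_Zv$, we conclude that $\fa+\fn$ and $\fa+\fm$ are equivalent. Thus $J$ extends to a bounded map $\cV\to X_{N0}(\Omega)$.

Let $v_k\rightharpoonup0$ in $\cV$, with $\norma{v_k}_\cV\leq1$. Then $v_k\to0$ uniformly on bounded intervals. Hence $(\fn+\fm)[(1-\chi_Z)v_k]\to0$ and $\limsup\norma{\chi_Zv_k}_\cV\leq1$. By density, \eqref{eq:adm} applies to $\chi_Zv_k$. So $\limsup|(\fn-\fm)[v_k]|\leq\eps$ for every $\eps>0$. A bounded symmetric form that tends to zero along all weakly null sequences is compact.

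\textbf{Step 2.} By Lemma \ref{lem:volt}, $\fa[\Theta E]\leq\norma{\curl E}^2$ and $\fn[\Theta E]^{1/2}\leq\norma{E}+\norma{\rho\curl E}$. Thus $\Theta$ extends to a bounded map $H_0(\curl,\Omega)\to\cV$, and \eqref{eq:voltL2}--\eqref{eq:defect} extend by continuity.

We claim that $K=P-J\Theta$ is compact from $X_{N0}(\Omega)$ to $L^2(\Omega)^3$. By \eqref{eq:defect},
\[
\norma{K(\chi_ZE)}\leq3\sup_{z>Z}\rho(z)\,\norma{E}_{X_N}.
\]
By \eqref{eq:nbounds} and \eqref{eq:voltL2}, $\norma{K((1-\chi_Z)E)}\leq C_Z\norma{(1-\chi_Z)E}$. In view of \eqref{eq:LC}, $K$ is a norm limit of compact operators.

\textbf{Step 3.} For $E\in X_{N0}(\Omega)$ we have $E=J\Theta E+KE$. Hence, for $v\in\cV$,
\begin{equation}\label{eq:key}
(\curl E,\curl Jv)-\lambda(E,Jv)=(\fa-\lambda\fn)(\Theta E,v)-\lambda(KE,Jv).
\end{equation}
By Step 1, $\fm$ may be replaced by $\fn$ in the definition of a singular sequence for $\cT_c$.

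Let $(v_k)$ be such a sequence at $\lambda$. Then $Jv_k\rightharpoonup0$ and $\norma{Jv_k}\to1$. Since $K$ is compact, the right-hand side of \eqref{eq:key} with $v=v_k$ tends to zero uniformly for $\norma{E}_{X_N}\leq1$. So $(Jv_k)$ is singular for $\cM$.

Conversely, let $(E_k)$ be singular for $\cM$ at $\lambda$. Then $KE_k\to0$, $\Theta E_k\rightharpoonup0$, and $\fn[\Theta E_k]=\norma{E_k-KE_k}^2\to1$. By \eqref{eq:key} with $E=E_k$, the sequence $(\Theta E_k)$ is singular for $\cT_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HV}]
By \eqref{eq:nbounds}, the weight $c=1/M$ is admissible. The substitution $v=\sqrt Mf$ maps $\cD$ onto itself, and gives $\fm[v]=2\pi\int|f|^2$ and $\fa[v]=2\pi\int|f'+pf|^2$. So $\cT_{1/M}$ is unitarily equivalent to $H_V$, and Proposition \ref{prop:red} applies.
\end{proof}

\begin{example}
Since $\delta'/\delta=\rho'/\rho-M'$, we have
\begin{equation}\label{eq:eta}
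\eta\leq|\rho'|+\rho|M'|\min\{1,M^{-3/2}\}.
\end{equation}
For $\rho=\e^{-z}$ and $M=\e^{2\gamma z^\alpha}$, with $\alpha,\gamma>0$, this tends to zero. The potential $V$ tends to $0$, $\gamma^2$ or $+\infty$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. We recover the trichotomy of \cite[Thm.~1.3]{FM}.

For $\rho=1/z$ and $M=\e^{-z^2}$, the condition $\rho p\to0$ of \cite[Thm.~1.4]{FM} fails. However, $\eta\to0$ and $V=z^2+1$, so $\sigma_e(\cM)=\emptyset$.
\end{example}

\section{The perforated horn with arbitrary slopes}\label{sec:line}

In this section $\delta\in C^{1,1}_{\rm loc}$ and $c$ is the weight \eqref{eq:c}. We show that $c$ is admissible if $\delta$ is nonincreasing. All the forms involved are real, so in Steps 1--4 we consider real functions only. Monotonicity is not used in Step 1.

\subsection{Step 1: the electrostatic energy}
Let $\cD_1$ be the space of Lipschitz functions on $[1,\infty)$ with bounded support, without any condition at $z=1$. For $f\in\cD_1$, let $\Phi_f$ be the harmonic function in $fq+H^1_0(\Omega)$, so that $\nabla\Phi_f=P\nabla(fq)$. By the weak maximum principle, $0\leq\Phi_f\leq\sup f$ if $f\geq0$. Define the symmetric form
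\[
N(f,g)=\int_\Omega\nabla\Phi_f\cdot\nabla\Phi_g=\int_\Omega\nabla\Phi_f\cdot\nabla(gq).
\]
Then $N[f]$ is the least Dirichlet integral of an $H^1$ function with trace $fq$.

To construct $\Phi$, consider a harmonic function $h$ with $|h|\leq1$, of class $H^1$ on bounded subsets of $\Omega$, whose trace vanishes for $z\leq T$. Let $\xi(z)$ decrease linearly from $1$ to $0$ on $[T/2,T]$ and be constant elsewhere. Testing the equation with $\xi^2h$ gives
\[
\norma{\nabla(\xi h)}=\norma{\xi'h}\leq CT^{-1/2}.
\]
This proves that bounded weak solutions of the Dirichlet problem are unique. With $\zeta_T=\min\{1,(T+1-z)_+\}$, it also shows that $\Phi_{\zeta_T}$ converges in $H^1$ on bounded subsets of $\Omega$ as $T\to\infty$. The limit is $\Phi$. It is axisymmetric, and $0<\Phi<1$ in $\Omega$. We set
\begin{equation}\label{eq:N1}
N(1,g):=\int_\Omega\nabla\Phi\cdot\nabla(gq)=\lim_{T\to\infty}N(\zeta_T,g),\qquad g\in\cD_1 .
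\end{equation}
In this integral, $gq$ may be replaced by any $H^1$ function with bounded support and the same trace.

The inner wall is of class $C^{1,1}$ for $z>1$. So $\Phi$ is $C^1$ up to it, and its outer normal derivative there is positive by Hopf's lemma \cite{GT}. Thus $c$ is positive and continuous, and Green's formula gives
\begin{equation}\label{eq:mN}
N(1,v^2)=\fm[v]\qquad\text{for }v\in\cD\text{ with }\supp v\subset(2,\infty).
\end{equation}
We must therefore estimate the symmetric bilinear form
\[
\cR(f,g)=N(f,g)-N(1,fg),\qquad f,g\in\cD_1 .
\]
The next lemma is the usual ground state substitution.

\begin{lemma}\label{lem:gs}
{\rm(i)} $\cR[v]\geq0$ for $v\in\cD$.

{\rm(ii)} Let $f\in\cD_1$. Let $w$ be Lipschitz on $\overline\Omega$, with bounded support, and equal to $f(z)$ on the inner wall and on the base $\{z=1\}$. Then $\cR[f]\leq\norma{\nabla w}^2$.
\end{lemma}

\begin{proof}
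(i) Let $w\in vq+C_c^\infty(\Omega)$ and $\eps>0$. The function $\psi=(1+\eps)w^2/(\Phi+\eps)$ has trace $v^2q$, and $\nabla\Phi\cdot\nabla\psi\leq(1+\eps)|\nabla w|^2$. So $N(1,v^2)\leq(1+\eps)\norma{\nabla w}^2$. Take the infimum over $w$ and $\eps$.

(ii) The functions $\Phi w$ and $\Phi w^2$ have traces $fq$ and $f^2q$. Hence
\[
N[f]\leq\norma{\nabla(\Phi w)}^2=\norma{\Phi\nabla w}^2+\int_\Omega\nabla\Phi\cdot\nabla(\Phi w^2)\leq\norma{\nabla w}^2+N(1,f^2).\qedhere
\]
\end{proof}

\subsection{Step 2: a screening estimate}
In Steps 2--4, $\delta$ is nonincreasing, $Z\geq2$, and $R=\sup_{z\geq Z}\rho(z)$.

\begin{lemma}\label{lem:screen}
Let $b\geq Z$ and $\kappa\geq0$. Let $f,g\in\cD_1$ satisfy $f=0$ on $[b,\infty)$, $g=0$ on $[1,b]$, and $|g(z)|\leq\kappa\int_b^zM$ for $z>b$. Then
\[
|N(f,g)|\leq\pi R^2\kappa\sup|f| .
\]
\end{lemma}

\begin{proof}
Assume first that $f\geq0$. Then $h=\Phi_f$ is nonnegative, and its trace vanishes for $z\geq b$. We claim that
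\begin{equation}\label{eq:sign}
\int_\Omega\nabla h\cdot\nabla\psi\leq0
\end{equation}
for every Lipschitz $\psi$ with bounded support that vanishes for $z\leq b$ and is nonnegative on $\partial\Omega$. The negative part of $\psi$ belongs to $H^1_0(\Omega)$, so we may assume $\psi\geq0$. Then $\psi\min\{h/\eps,1\}\in H^1_0(\Omega)$. Testing the equation with it gives $\int\min\{h/\eps,1\}\nabla h\cdot\nabla\psi\leq0$, and \eqref{eq:sign} follows as $\eps\to0$.

Choose $T$ with $\supp g\subset[b,b+T]$, and set
\[
\Lambda=\ell(z)\log(R/r),\qquad\ell(z)=(T-|z-b-T|)_+ .
\]
Then $\Lambda\geq0$ on $\overline\Omega$. On the inner wall, for $b\leq z\leq b+T$, the monotonicity of $\delta$ gives
\[
\Lambda=(z-b)\log\frac R{\delta(z)}\geq\int_b^zM .
\]
So \eqref{eq:sign} applies to $\kappa\Lambda\pm gq$, and $|N(f,g)|\leq-\kappa\int\nabla h\cdot\nabla\Lambda$.

The radial derivatives contribute nothing to the last integral, because $r\partial_r\Lambda=-\ell$ and $\int_\delta^\rho\partial_rh\,dr=0$ for $z>b$. Let $I_f(z)=\int_{S_z}h\log(R/r)\,d\bar x$. The extension of $h$ by zero is of class $H^1$ in $\{z>b\}$, so we may differentiate under the integral sign. We obtain
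\[
-\int_\Omega\nabla h\cdot\nabla\Lambda=-\int\ell'I_f'\,dz=I_f(b)-2I_f(b+T)+I_f(b+2T).
\]
Therefore $|N(f,g)|\leq\kappa\big(I_f(b)+I_f(b+2T)\big)$.

For general $f$, add these bounds for the positive and negative parts of $f$. It remains to note that $I_{|f|}\leq\frac\pi2R^2\sup|f|$ on $[b,\infty)$, by \eqref{eq:log}.
\end{proof}

\subsection{Step 3: the energy is almost local}

\begin{prop}\label{prop:local}
For $v\in C_c^\infty(Z,\infty)$,
\[
\fm[v]\leq N[v]\leq\fm[v]+2R^2\fa[v].
\]
\end{prop}

\begin{proof}
By \eqref{eq:mN} and Lemma \ref{lem:gs}(i), we only need to show that $\cR[v]\leq2R^2\fa[v]$. Let $\supp v\subset(Z,Z')$, let $h=(Z'-Z)/n\leq1$, and put
\[
b_j=Z+jh,\qquad w_j(z)=v(\max\{z,b_j\}),\qquad v_j=w_{j-1}-w_j .
\]
The function $v_j$ is constant on $[1,b_{j-1}]$ and vanishes on $[b_j,\infty)$. Also $\sup|v_j|\leq\int_{b_{j-1}}^{b_j}|v'|$. Since $w_0=v$ and $w_n=0$,
\begin{equation}\label{eq:tele}
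\cR[v]=\sum_{j=1}^n\cR[v_j]+2\sum_{j=1}^n\cR(v_j,w_j).
\end{equation}

\emph{The first sum tends to zero as $n\to\infty$.} In this paragraph constants may depend on $v$, $Z'$ and $\Omega$, but not on $j$ or $n$. Let $u_j$ be the continuous function that is affine on $[b_{j-1},b_{j-1}+\sqrt h]$ and equal to $v_j$ elsewhere. Apply Lemma \ref{lem:gs}(ii) with
\[
w=\xi v_j+(1-\xi)u_j,\qquad\xi=\big(1-(r-\delta(z))/\sqrt h\big)_+ .
\]
There are three terms in $\nabla w$:
\begin{itemize}
\item $\xi v_j'\be_z$ is $O(1)$ and is supported in a set of volume $O(h^{3/2})$;
\item $(1-\xi)u_j'\be_z$ is $O(h^{1/2})$ and is supported in a set of volume $O(h^{1/2})$;
\item $(v_j-u_j)\nabla\xi$ is $O(h^{1/2})$ and is supported in a set of volume $O(h)$.
\end{itemize}
Hence $\cR[v_j]\leq Ch^{3/2}$, and the first sum is bounded above by $Ch^{1/2}$, which is all we need.

\emph{The second sum.} Put $t(z)=\int_1^zM$ and write $v(z)=y(t(z))$, where $y\in C^1_c(\R)$ after extension by zero. Define
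\[
\kappa(z)=\sup_{\tau>0}\frac1\tau\int_{t(z)}^{t(z)+\tau}|y'| .
\]
This function is continuous, since $y'$ is uniformly continuous. For $z>b$ we have $|v(z)-v(b)|\leq\kappa(b)\int_b^zM$.

Since $v_jw_j=v(b_j)v_j$, formula \eqref{eq:N1} gives
\[
\cR(v_j,w_j)=\lim_{T\to\infty}N\big(v_j,\,w_j-v(b_j)\zeta_T\big).
\]
For $T\geq Z'$ the second argument equals $\zeta_T\,(w_j-v(b_j))$. It satisfies the hypotheses of Lemma \ref{lem:screen} with $b=b_j$ and $\kappa=\kappa(b_j)$. Therefore
\[
|\cR(v_j,w_j)|\leq\pi R^2\kappa(b_j)\int_{b_{j-1}}^{b_j}|v'| .
\]
Let $n\to\infty$ in \eqref{eq:tele}. The Cauchy--Schwarz inequality and the one-sided maximal inequality in the variable $t$ yield
\[
\cR[v]\leq2\pi R^2\int\kappa|v'|\,dz=2\pi R^2\int\kappa|y'|\,dt\leq4\pi R^2\int|y'|^2dt=2R^2\fa[v].\qedhere
\]
\end{proof}

\subsection{Step 4: conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
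Let $v\in C_c^\infty(Z,\infty)$. Then $Jv=\nabla\Phi_v-P(qv'\be_z)$. Since $q^2\leq q$, \eqref{eq:log} gives $\norma{qv'}^2\leq\frac14R^2\fa[v]$. Together with Proposition \ref{prop:local}, this implies
\[
\big|\fn[v]^{1/2}-\fm[v]^{1/2}\big|\leq\big(\tfrac12+\sqrt2\big)R\,\fa[v]^{1/2}\leq2R\,\fa[v]^{1/2}.
\]
So \eqref{eq:adm} holds with $\eps=2R+4R^2$, which tends to zero as $Z\to\infty$. Proposition \ref{prop:red} gives $\sigma_e(\cM)=\sigma_e(\cT_c)$. The last assertion is the Kac--Krein criterion.
\end{proof}

\subsection{Two counterexamples}
Extend $q$ by $1$ for $r\leq\delta$ and by $0$ for $r\geq\rho$. If $W_k\in L^2(\Omega)^3$ are divergence-free in $\Omega$ and have disjoint supports, Bessel's inequality gives
\begin{equation}\label{eq:Bessel}
\fn[v]\geq\sum_k\frac{|(v\nabla q,W_k)|^2}{\norma{W_k}^2},\qquad v\in\cD .
\end{equation}
We shall take $W_k=\be_z$ on a union of whole vertical chords of $\Omega$, and $W_k=0$ elsewhere.

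\begin{example}[$H_V$ can give the wrong answer]\label{ex:stairs}
For $k\geq1$ let $z_k=\sqrt k$, $\rho_k=8^{-k}$ and $I_k=[z_k,z_k+\rho_k^3]$. Choose a smooth strictly decreasing $\rho$ that falls from $\rho_k$ to $\rho_k/4$ across $I_k$, with $|\rho'|\leq\rho_k^{-2}$ on $I_k$ and $|\rho'|\leq1$ outside these intervals. Let $\delta=\rho/2$. Then $M=\log2$, $V=0$ and $\sigma_e(H_V)=[0,+\infty)$. We claim that $\sigma_e(\cM)=\{0\}$.

By Step 4, Proposition \ref{prop:red} applies with the weight \eqref{eq:c}. Let $W_k=\be_z$ on $\Omega\cap\{\rho_k/4<r<\rho_k/2\}$. This set lies in $\{z\in I_k\}$, and $q$ decreases from $1$ to $0$ along each of its vertical chords. So the $k$-th term in \eqref{eq:Bessel} is at least $\frac{3\pi}{16}\rho_k^{-1}\big(|v(z_k)|-\int_{I_k}|v'|\big)_+^2$. Since $(\int_{I_k}|v'|)^2\leq\rho_k^3\int_{I_k}|v'|^2$, we get
\begin{equation}\label{eq:nodes}
\sum_k8^k|v(z_k)|^2\leq C\norma{v}_\cV^2 .
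\end{equation}
Let $v^1$ be the piecewise affine interpolant of $v$ at the points $z_k$, and let $v^0=v-v^1$. Then $\fa[v]=\fa[v^0]+\fa[v^1]$. Using \eqref{eq:nbounds} and $\eta\leq|\rho'|$, we find
\begin{equation}\label{eq:split}
\fa[v^1]\leq C\sum_k\sqrt k\,|v(z_k)|^2,\qquad\fn[v^0]\leq C\sum_k\big(k^{-1}+\rho_k^2\big)\int_{z_k}^{z_{k+1}}|v'|^2 .
\end{equation}
These bounds extend from $\cD$ to $\cV$, and they show that $v\mapsto v^0$ and $v\mapsto v^1$ are bounded on $\cV$.

Let $(v_j)$ be a singular sequence for $\cT_c$ at $\lambda$. It tends to zero pointwise and in $L^2$ on bounded intervals, so \eqref{eq:nodes} and \eqref{eq:split}, applied to the tails, give $\fa[v_j^1]\to0$ and $\fn[v_j^0]\to0$. Hence $(\fa-\lambda\fn)(v_j,v_j^1)\to-\lambda$, and so $\lambda=0$. Conversely, the piecewise affine hat function at $z_k$ has $\fa\leq C\sqrt k$, while $\fa+\fm\geq8^k/C$ by \eqref{eq:nodes}. Taking $k$ even, we see that $0\in\sigma_e(\cT_c)$.
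\end{example}

\begin{example}[Monotonicity of $\delta$ is needed]\label{ex:slots}
Let $\rho=\e^{-z}$, $M_0=\e^{z^2}$ and $\delta_0=\rho\e^{-M_0}$. For $k\geq3$ put $r_k=\delta_0(k+1)$, $\ell_k=r_k^3$ and $I_k=[k,k+\ell_k]$. Choose a smooth $M$ that equals $M_0$ outside the intervals $I_k$, satisfies $M_0\leq M\leq1/\ell_k$ on $I_k$, and equals $1/\ell_k$ on the middle third of $I_k$. Let $\delta=\rho\e^{-M}$. Thus we cut thin slots into the inner conductor. We claim that $\sigma_e(\cT_c)=\emptyset$ but $0\in\sigma_e(\cM)$.

Let $q_0=\min\{1,M_0^{-1}\log(\rho/r)\}$, which agrees with $q$ on $\partial\Omega$. For real $v\in\cD$ supported in $(2,\infty)$, Step 1 and formulae \eqref{eq:log}, \eqref{eq:nbounds}, \eqref{eq:eta} for the radii $\delta_0,\rho$ give
\[
\fm[v]\leq N[v]\leq\norma{\nabla(vq_0)}^2\leq C\int\big(v^2+\rho^2v'^2\big)M_0^{-1}\,dz .
\]
Let $v$ rise linearly from $0$ to $1$ on $[z-1/z,z]$ and equal $\zeta_T$ afterwards. As $T\to\infty$ we obtain $\int_z^\infty c\leq C\e^{-z^2}/z$ for large $z$. On the other hand, $\int_1^zM\leq z+\int_1^zM_0\leq C\e^{z^2}/z$. So \eqref{eq:KK} holds, and $\sigma_e(\cT_c)=\emptyset$.

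Now let $v_k\in\cD$ rise linearly from $0$ to $1$ on the middle third of $I_k$, fall linearly to $0$ on $[k+\frac12,k+1]$, and be locally constant elsewhere. Then $\fa[v_k]\leq10\pi$. Let $W_k=\be_z$ on $\Omega\cap\{z\in I_k,\ r_k/2<r<r_k\}$. For these values of $r$, both ends of $I_k$ lie inside the inner conductor, and
\[
\int_{I_k}v_k\,\partial_zq\,dz=1-\int_{I_k}v_k'q\,dz\geq1-\ell_k\log(2/r_k)\geq\tfrac12 .
\]
By \eqref{eq:Bessel}, every finite sum $v=\sum\alpha_kv_k$ satisfies
\[
\norma{Jv}^2\geq\frac{3\pi}{16}\sum\frac{|\alpha_k|^2}{r_k},\qquad\norma{\curl Jv}^2\leq10\pi\sum|\alpha_k|^2 .
\]
Since $r_k\to0$, the min-max principle gives $0\in\sigma_e(\cM)$.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:av}]
The $L^1$ Poincar\'e inequality and scaling give
\[
\av{|f-\av{f}_Q|}_Q\leq CL\av{|\nabla f|}_Q .
\]
The set $Q'=U'\times(z-2L,z+2L)$ has volume at least $|Q|/8$. Hence $\av{|f|}_Q\leq\av{|f|}_{Q'}+CL\av{|\nabla f|}_Q$. Integration along vertical segments gives $\av{|f|}_{Q'}\leq\av{|f(\cdot,t)|}_{U'}+4L\av{|\partial_zf|}_{Q'}$, and \eqref{eq:av1} follows.

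By the same Poincar\'e inequality, the means of $f$ over $Q(x,2^{-j}L)$ and $Q(x,2^{-j-1}L)$ differ by at most $C2^{-j}L\,\Max(\nabla f)(x)$. Summing over $j\geq0$ gives \eqref{eq:av2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Helly}]
The claim is trivial if some $S_t$ is empty. Otherwise we use Helly's theorem \cite{Schneider}: a family of compact convex planar sets has a common point if any three of its members do. So there are $K_i=\overline{S_{t_i}}$, $i=1,2,3$, not necessarily distinct, with empty intersection.

The compact convex set $K_1$ is disjoint from the closed convex set $K_2\cap K_3$. Hence it lies in a closed half-plane $H_1$ with $H_1\cap K_2\cap K_3=\emptyset$. Replace $K_2$ and then $K_3$ in the same way. This gives closed half-planes $H_i\supset K_i$ with empty intersection. The closures of their complements cover $\R^2$, and the $i$-th one is disjoint from the open set $S_{t_i}$.
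\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:collar}]
We may assume that there is at least one such point. Then every $S_t$ is nonempty. The signed distance to $\partial S_t$, negative inside $S_t$, is
\[
s_t(\bar x)=\max_{|n|=1}\Big(n\cdot\bar x-\sup_{\bar y\in S_t}n\cdot\bar y\Big).
\]
The function $s=\sup_ts_t$ is finite, convex and $1$-Lipschitz. The points in question satisfy $-L\leq s\leq2L$. As a supremum of affine functions with unit gradients, $s$ has a unit subgradient at every point. So $|\nabla s|=1$ almost everywhere.

For $\min s<\tau\leq2L$, the level set $\{s=\tau\}$ is the boundary of the convex set $\{s\leq\tau\}$, whose diameter is at most $D+4L\leq9D$. Its length is therefore at most $9\pi D$. The coarea formula gives $|\{-L\leq s\leq2L\}|\leq27\pi LD$.
\end{proof}

\end{document}
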